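\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[titletoc,title]{appendix}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\def\qed{\quad\rule{0.5em}{2ex}}

\begin{document}

\title{Harsanyi's theorem without expected utility:\\ two dimensions of disagreement suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A society and its $n$ members have continuous preferences over lotteries on a common outcome space of dimension $d\geq2$. Nobody is assumed to maximize expected utility. Each agent need only be indifferent to replacing an outcome of a lottery by an equally good one. For an open and dense set of smooth individual rankings of sure outcomes, and any piecewise smooth social ranking, we show that Strong Pareto forces every agent to maximize expected utility and society to be utilitarian, however large $n$ is relative to $d$. Without genericity, if no two agents share a piece of an indifference surface, every preference depends on at most $n(n-1)/2$ expectations. This excludes rank-dependent probability weighting and disappointment aversion. For linear rankings in general position, the exact bound is $\lfloor(n-1)/(d-1)\rfloor$.
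\end{abstract}

\section{Introduction}
Harsanyi (1955) showed that a Paretian society must be utilitarian if it and its members maximize expected utility. A natural response is to question the premise. Individuals overweight certainty and small probabilities, and a society choosing a flood defence or a tax schedule may wish to be more cautious than expected utility allows. How much room does giving up expected utility create?

When each individual has a private payoff that can be varied freely, the answer is known to be very little. Miyagishima and Nakamura (2026) recover Harsanyi's conclusion when individuals maximize expected utility and society satisfies only Negative Certainty Independence. Blackorby et al.\ (2004), Fleurbaey (2009), and Mongin and Pivato (2015) derive it from dominance conditions. All these arguments change one person's outcome while holding the others fixed, so they need $n$ dimensions for $n$ individuals. At the opposite extreme, when everybody receives the same payoff, there is ample room: Miyagishima and Nakamura construct a class of cautious criteria that are Paretian on this one-dimensional set.

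Many collective decisions lie between these extremes. A policy has a few dimensions and affects many people, and no change of policy affects only one of them. We study this case. There are $n\geq2$ individuals, and outcomes have $d\geq2$ dimensions. Rankings of sure outcomes are smooth, with kinks allowed for society. Preferences over lotteries are continuous, but need not be differentiable or belong to any particular model.

Our only further rationality axiom is Ex-post Substitution. It says that replacing an outcome of a lottery by an equally good outcome is a matter of indifference. Both Negative Certainty Independence and stochastic dominance imply it.

The main result is that Harsanyi's theorem generically needs no expected utility assumption. For an open and dense set of individual rankings of sure outcomes, Ex-post Substitution and Strong Pareto hold if and only if every individual maximizes expected utility and society maximizes a positively weighted sum of these expected utilities. Only ordinal rankings are required to be generic. Attitudes to risk are unrestricted, and two dimensions suffice for a population of any size.

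The second result covers nongeneric rankings, for which Harsanyi's conclusion can fail. As long as no two agents share a piece of an indifference surface, each preference is a function of at most $n(n-1)/2$ expectations. Mean--variance and some cautious preferences can survive. Rank-dependent probability weighting and disappointment aversion cannot, for society or for any individual.

The third result finds the exact number of expectations when rankings are linear and in general position. Preferences can depend on the first $\lfloor(n-1)/(d-1)\rfloor$ moments and on no others. In particular, expected utility is forced on all such domains precisely when $n\leq2d-2$.

The proofs connect Pareto aggregation with web geometry, the study of several families of hypersurfaces in one space. Debreu (1960) used webs of three families to obtain additive utility. Here there are $n+1$ families of indifference surfaces, and every statistic of a lottery that matters to some agent produces an additive identity among them.

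Sections 2 and 3 give the model and the axiom. Sections 4, 5, and 6 present the three results in turn, and Section 7 concludes. Appendix A identifies the statistics on which a preference depends, Appendix B contains the remaining proofs, and Appendix C shows that no axiom is redundant.

\section{The Model}
The individuals form the set $N=\{1,\ldots,n\}$, where $n\geq2$. Society has index $0$, and members of $N_0=N\cup\{0\}$ are called \emph{agents}. The outcome space $X$ is the closure of a nonempty, bounded, connected open subset of $\R^d$, where $d\geq2$. The set $\Delta(X)$ of \emph{lotteries} consists of the Borel probability measures on $X$ and carries the weak topology. We write $\delta_x$ for the sure outcome $x$, and $E_pF=\int F\,dp$.

Each agent $j$ has a \emph{preference} $\succsim_j$, meaning a complete and transitive relation on $\Delta(X)$ with closed upper and lower contour sets. Since $\Delta(X)$ is compact and metrizable, every preference has a continuous representation. Its restriction to sure outcomes is the agent's \emph{ranking}, and $x\sim_jy$ abbreviates $\delta_x\sim_j\delta_y$.

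A \emph{profile} $u=(u_1,\ldots,u_n)$ lists continuous functions on $X$ that represent the individual rankings. These functions are ordinal and say nothing about attitudes to risk. Throughout, smooth means $C^\infty$. The profile is \emph{regular} if there is a connected open set $O\subseteq X$ of $\R^d$, dense in $X$, with two properties.
\begin{description}
\item[(R1)] Each $u_i$ is smooth on $O$, and its gradient does not vanish there.
\item[(R2)] For distinct $i,j\in N$, the function $u_j$ is not constant on any patch of $u_i$. A \emph{patch} of $u_i$ is a nonempty relatively open subset of a level set $\{x\in O\mid u_i(x)=t\}$.
\end{description}
Isolated bliss points are allowed, because they can be left out of $O$. Indifference surfaces of different individuals may be tangent, but may not share a piece.

The social ranking is \emph{piecewise smooth} if each point of a dense subset of the interior of $X$ has a neighborhood on which this ranking is represented by a smooth function with nonvanishing gradient. This permits kinks such as those of maximin.

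Efficiency takes its usual ex-ante form.
\begin{description}
\item[Strong Pareto.] If $p\succsim_iq$ for every $i\in N$, then $p\succsim_0q$. If in addition $p\succ_iq$ for some $i\in N$, then $p\succ_0q$.
\end{description}

\section{Ex-post Substitution}
We replace the independence axiom, for all agents, by the following condition.
\begin{description}
\item[Ex-post Substitution.] For every $j\in N_0$, $x,y\in X$, $r\in\Delta(X)$, and $\lambda\in(0,1)$, if $x\sim_jy$, then $\lambda\delta_x+(1-\lambda)r\sim_j\lambda\delta_y+(1-\lambda)r$.
\end{description}
An agent who satisfies this condition cares about an outcome only through how good it is. The condition places no restriction on how chances of better and worse outcomes are traded off. For a single monetary payoff of which more is preferred, it is vacuous.

Negative Certainty Independence (Dillenberger 2010) requires that $p\succsim\delta_x$ imply $\lambda p+(1-\lambda)r\succsim\lambda\delta_x+(1-\lambda)r$. Applying it in both directions to $\delta_y\sim\delta_x$ gives Ex-post Substitution. So does monotonicity with respect to first-order stochastic dominance in the agent's own ranking. The axiom therefore admits rank-dependent utility (Quiggin 1982), disappointment aversion (Gul 1991), and cautious expected utility (Cerreia-Vioglio et al.\ 2015). It excludes the preference for fair randomization of Diamond (1967) and Epstein and Segal (1992), under which a coin toss between two equally good outcomes can be better than either.

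\section{Strong Pareto under Generic Rankings}
We first state a sufficient condition on individual rankings, and then show that it holds generically. Consider an identity
\[
\psi\Big(\sum_{i\in N}f_i(u_i)\Big)=\sum_{i\in N}g_i(u_i)
\]
among functions of one variable. It has trivial solutions, for example $\psi(t)=ct$ and $g_i=cf_i$. Our condition says that the profile satisfies no such identity for a nontrivial reason.

A regular profile is \emph{identity-free} if the following holds at every $x\in O$. Whenever $\psi,f_i,g_i$ are smooth near the relevant points and all derivatives of positive order of $\psi(\sum_if_i(u_i))-\sum_ig_i(u_i)$ vanish at $x$, we have
\begin{equation}
g_j'(u_j(x))=\psi'\Big(\sum_{i\in N}f_i(u_i(x))\Big)f_j'(u_j(x))\quad\text{for every }j\in N.\label{free}
\end{equation}
This condition involves neither society nor lotteries.

\begin{description}
\item[Proposition 1.] Suppose that the profile is regular and identity-free and that the social ranking is piecewise smooth. Then Ex-post Substitution and Strong Pareto hold if and only if there are continuous functions $U_1,\ldots,U_n$ on $X$ and weights $a_1,\ldots,a_n>0$ such that each $\succsim_i$ is represented by $E_pU_i$ and
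\[
p\succsim_0q\quad\Longleftrightarrow\quad\sum_{i\in N}a_iE_pU_i\geq\sum_{i\in N}a_iE_qU_i .
\]
\end{description}
Let $\mathcal U$ be the set of profiles whose components extend to smooth functions on $\R^d$.
\begin{description}
\item[Proposition 2.] Let $k=4n+d+1$. There is a set $\mathcal G\subseteq\mathcal U$ of regular and identity-free profiles that is open in the $C^k$ norm on $X$ and has the following property. For every $u\in\mathcal U$, we have $u+P\in\mathcal G$ for Lebesgue-almost every $n$-tuple $P$ of polynomials of degree at most $k$. In particular, $\mathcal G$ is open and dense in the $C^\infty$ topology.
\end{description}
For generic rankings, expected utility is thus a consequence of Paretian aggregation. If even one individual satisfies Ex-post Substitution but violates expected utility, the other requirements cannot all be met.

The proof of Proposition 1 has three parts. Every preference has a smallest closed space of functions whose expectations determine it. By Ex-post Substitution, these are functions of the agent's ordinal utility. By Strong Pareto, each of them is a limit of sums of the other agents' functions. We next show that such limits give exact identities of the form
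\begin{equation}
f_0(u_0)+f_1(u_1)+\cdots+f_n(u_n)=0,\label{abel}
\end{equation}
where $u_0$ represents the social ranking. Finally, eliminating $u_0$ from two independent identities would produce an identity of the excluded kind. Hence there is only one, and each agent cares about a single expectation.

\medskip
\noindent\textbf{Remark.} If the individual gradients are linearly independent, as with private payoffs, then first derivatives already give \eqref{free}. This is the full-dimensional case treated by Blackorby et al.\ (2004), Fleurbaey (2009), Mongin and Pivato (2015), and Miyagishima and Nakamura (2026, Proposition 1), who need no smoothness. McCarthy et al.\ (2020) and Gustafsson et al.\ (2023) also work with distributions of individual welfare levels. The new content of Propositions 1 and 2 is the range $2\leq d<n$. Gajdos et al.\ (2008) and Zuber (2016) obtain related impossibility results for attitudes to ambiguity, while retaining expected utility over lotteries.

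\medskip
The result also limits the strategy of restricting the Pareto principle. Pareto for Equal Risk (Fleurbaey 2010), which underlies the cautious criteria of Miyagishima and Nakamura (2026), applies only to lotteries over the line of equal allocations. Suppose that Strong Pareto is imposed instead on lotteries over a two-parameter family of allocations $x\mapsto(u_1(x),\ldots,u_n(x))$. Apply Propositions 1 and 2 to the induced preferences on $\Delta(X)$. For a generic family, a continuous criterion that satisfies Negative Certainty Independence and induces a piecewise smooth ranking must be utilitarian on these lotteries. Caution is compatible with Pareto on a line, but generically not on a surface.

\section{Preferences of Finite Rank}
The genericity condition cannot be removed, even when all individuals maximize expected utility.

\medskip
\noindent\textbf{Example 1.} Let $X=[0,1]^2$, $t=x_1+x_2$, and $\phi(t)=4t+(t-1)^3$. Three individuals maximize the expectations of $U_1=x_1$, $U_2=x_2$, and $U_3=\phi(t)-x_1$. For $a\in\{1,2\}$, put
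\[
v_a(t)=\phi(t)+at=(1+a)U_1+aU_2+U_3,
\]
and let society maximize the cautious criterion $\min_av_a^{-1}(E_pv_a(t))$. Both axioms hold. Society ranks sure outcomes by $t$, and the four gradients are pairwise nonparallel everywhere.

The function $v_1$ is the more risk averse on $[0,1]$, and $v_2$ is the more risk averse on $[1,2]$. A social von Neumann--Morgenstern function would therefore be affine in $v_1$ on the first interval and in $v_2$ on the second. By Harsanyi's theorem it would also be a polynomial, which is impossible. Thus society violates expected utility.\qed

\medskip
Society in this example cares about two expectations. In general, define the \emph{rank} of a preference as the least $m$ for which there are continuous $F_1,\ldots,F_m$ on $X$ such that the preference has a representation
\[
V(p)=\Phi(E_pF_1,\ldots,E_pF_m).
\]
The rank is infinite if no such $m$ exists. Nontrivial expected utility has rank one.

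Call $x\in O$ a \emph{transversal point} if the social ranking is represented near $x$ by a smooth function $u_0$ and any two of $\nabla u_0(x),\ldots,\nabla u_n(x)$ are linearly independent. We say that there is \emph{no local dictator} if society is not indifferent among all points of any individual's patch. This extends (R2) to society.

\begin{description}
\item[Proposition 3.] Suppose that the profile is regular, the social ranking is piecewise smooth, and there is no local dictator. Under Ex-post Substitution and Strong Pareto, every agent's preference has rank at most $n(n-1)/2$. More precisely, let $2\leq e\leq n$ be such that any $e$ of the $n+1$ gradients are linearly independent at some transversal point. Then every rank is at most
\[
\pi(n,e)=\sum_{k\geq1}\max\{n-k(e-1),0\}.
\]
\end{description}
Identities of the form \eqref{abel} are called abelian relations in web geometry. The number $\pi(n,e)$ is the classical bound of Bol and Chern on their dimension; see Pereira and Pirio (2015, Chapter 2). Our contribution is to show that these identities control arbitrary continuous preferences over lotteries.

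Two leading alternatives to expected utility cannot have finite rank. Let $U$ be a continuous function from $X$ onto $[0,1]$. A \emph{rank-dependent} preference is represented by $\int_0^1g(p\{U>t\})\,dt$, where $g$ is an increasing bijection of $[0,1]$. A preference in Gul's \emph{disappointment model} assigns to $p$ the solution $v$ of $E_p[U-v-\beta\max\{v-U,0\}]=0$, where $\beta>-1$.
\begin{description}
\item[Corollary 1.] Under the assumptions and axioms of Proposition 3, any agent with a rank-dependent preference has $g(t)=t$, and any agent in the disappointment model has $\beta=0$.
\end{description}
The corollary requires no genericity and no assumption on which models the other agents follow. Disagreement about sure outcomes is essential. With a common payoff, nonlinear evaluations can be aggregated, as in Nguyen's (2026) analysis of quantile preferences.

\section{Linear Rankings}
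Suppose now that every agent values the $d$ attributes of an outcome linearly, so that $u_j(x)=\ell_j\cdot x$ for $j\in N_0$. The rankings are in \emph{general position} if any $d$ of the vectors $\ell_0,\ldots,\ell_n$ are linearly independent. On this domain, all agents can violate expected utility at once.

\medskip
\noindent\textbf{Example 2.} Let $d=2$, $n=3$, and $\varepsilon>0$. The individuals maximize
\begin{align*}
V_1(p)&=\tfrac12E_px_1+\varepsilon\operatorname{Var}_p(x_1),\\
V_2(p)&=\tfrac32E_px_2-2\varepsilon\operatorname{Var}_p(x_2),\\
V_3(p)&=\tfrac12E_p(x_1+x_2)-2\varepsilon\operatorname{Var}_p(x_1+x_2).
\end{align*}
Their sum is $E_p(x_1+2x_2)-\varepsilon\operatorname{Var}_p(x_1+2x_2)$. If society maximizes this sum, both axioms hold.\qed

\medskip
Larger populations make room for higher moments, at a rate that we can determine exactly.
\begin{description}
\item[Proposition 4.] Let $n\geq d$ and $K=\lfloor(n-1)/(d-1)\rfloor$.
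\begin{enumerate}
\item[(i)] If the rankings are linear and in general position, then Ex-post Substitution and Strong Pareto imply that each $\succsim_j$ depends only on the first $K$ moments of $\ell_j\cdot x$.
\item[(ii)] There are preferences with linear rankings in general position that satisfy both axioms, are strictly monotone with respect to first-order stochastic dominance, and all have rank exactly $K$.
\end{enumerate}
\end{description}
When $n\leq2d-2$, all agents must therefore be risk neutral in their linear indices. Variance first becomes admissible at $n=2d-1$, and the third moment at $n=3d-2$.

\section{Concluding Remarks}
Once individuals disagree about outcomes with two or more dimensions, weakening the independence axiom leaves little freedom. For generic rankings it leaves none. For other regular rankings without a local dictator, it leaves only preferences of bounded rank. A substantially different theory must restrict the Pareto principle or give up Ex-post Substitution, as the ex-post and ex-ante approaches to fairness respectively do.

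Two questions remain open. We do not know whether Proposition 1 holds for social rankings that are merely continuous. Nor do we know the best bound in Proposition 3 for nonlinear rankings. For $d=2$, our results place it between $n-1$ and $n(n-1)/2$.

\begin{appendices}

\section{Sufficient Statistics of a Preference}
Give $C(X)$ the supremum norm. A closed subspace $S\subseteq C(X)$ containing the constants is \emph{sufficient} for $\succsim$ if $p\sim q$ whenever $E_pF=E_qF$ for all $F\in S$. Let $Z(\succsim)$ be the set of finite signed measures $\nu$ of total mass zero such that $p+t\nu\sim p$ whenever $t\in\R$ and both $p$ and $p+t\nu$ are lotteries.

The next lemma is a linear counterpart of the description of the largest independent subrelation by local utilities (Machina 1982; Cerreia-Vioglio et al.\ 2017). Miyagishima and Nakamura (2026) use that subrelation to apply Harsanyi's theorem to a nonlinear social preference, and Lemma 2 builds on their idea.

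\begin{description}
\item[Lemma 1.] Every preference has a smallest sufficient space $S(\succsim)$. It consists of the $F\in C(X)$ with $\int F\,d\nu=0$ for all $\nu\in Z(\succsim)$. Hence the rank is $\dim S(\succsim)-1$.
\end{description}
\textbf{Proof.} Let $V$ be a continuous representation and write $Z=Z(\succsim)$. We use the following test. A nonzero $\nu$ of mass zero belongs to $Z$ if there is a finite measure $\mu\geq|\nu|$ such that
\begin{equation}
p+t\nu\sim p\quad\text{for all }p\in\Delta(X)\text{ and }t\in\R\text{ with }p\geq|t|\mu.\label{test}
\end{equation}
Indeed, let $p$ and $p+\tau\nu$ be lotteries. For $\varepsilon\in(0,1)$ and $s\in[0,1]$, put $p_s=(1-\varepsilon)(p+s\tau\nu)+\varepsilon\mu/\mu(X)$. By \eqref{test}, $V(p_s)$ is locally constant in $s$, so $V(p_0)=V(p_1)$. Letting $\varepsilon\to0$ gives $p\sim p+\tau\nu$.

The set $Z$ is closed under scalar multiplication. If $\nu,\nu'\in Z$, then $\nu+\nu'$ passes the test with $\mu=|\nu|+|\nu'|$. Thus $Z$ is a subspace.

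We claim that $Z$ is weak$^*$ closed. By the Krein--\v{S}mulian theorem and separability of $C(X)$, it suffices to consider a bounded sequence $\nu_m\in Z$ with weak$^*$ limit $\nu$. Along a subsequence, $|\nu_m|$ converges to some $\mu\geq|\nu|$. Let $p\geq|t|\mu$ and put $q_m=p-|t|\mu+|t||\nu_m|$. The measures $q_m$ and $q_m+t\nu_m$ are nonnegative and have a common mass $c_m\to1$. Hence $q_m/c_m\sim(q_m+t\nu_m)/c_m$ for large $m$. Taking limits gives \eqref{test}, so $\nu\in Z$.

Let $S$ be the space in the statement. By the bipolar theorem, its annihilator is $Z$, so $S$ is sufficient. The annihilator of any sufficient space $S'$ is contained in $Z$, so $S\subseteq S'$.\qed

\medskip
Write $S_j=S(\succsim_j)$.
\begin{description}
\item[Lemma 2.] Under Ex-post Substitution and Strong Pareto, the following hold for every $j\in N_0$.
\begin{enumerate}
\item[(i)] $x\sim_jy$ if and only if $F(x)=F(y)$ for all $F\in S_j$.
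\item[(ii)] $S_j$ is contained in the closure of $\sum_{l\in N_0\setminus\{j\}}S_l$.
\end{enumerate}
\end{description}
\textbf{Proof.} If $x\sim_jy$, Ex-post Substitution says that $\delta_x-\delta_y\in Z(\succsim_j)$. This gives one direction of (i), and sufficiency gives the other. By Strong Pareto, if all agents other than $j$ are indifferent between two lotteries, then so is $j$. The closure in (ii) is therefore sufficient for $\succsim_j$, and it contains $S_j$ by minimality.\qed

\section{Proofs}
We begin with tools shared by Propositions 1, 3, and 4. Fix a regular profile. Let $I_i=u_i(O)$, which is an open interval, and define
\[
\mathcal E=\prod_{i\in N}C(I_i),\qquad T:\mathcal E\to C(O),\qquad Tf=\sum_{i\in N}f_i(u_i).
\]
Convergence in these spaces is locally uniform.

A \emph{box} for a smooth function $v$ is a smooth chart $\Gamma:I\times Y\to O$ onto an open set, where $I$ is an open interval, $Y\subseteq\R^{d-1}$ is an open ball, and $v(\Gamma(t,y))=t$. The sets $\Gamma(\{t\}\times Y)$ are its \emph{slices}. Boxes exist around every point where $\nabla v\neq0$.

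By (R2), the points where $\nabla u_i$ is parallel to no other individual gradient form a dense open subset of every patch of $u_i$. In particular, the individual gradients are pairwise nonparallel on a dense open subset of $O$.

\begin{description}
\item[Lemma 3.] Let $v_1,\ldots,v_m$ be smooth near $x\in O$, with pairwise linearly independent gradients at $x$. If the functions $h_j$ are continuous and $\sum_jh_j(v_j)=0$ near $x$, then each $h_j$ is smooth near $v_j(x)$.
\end{description}
\textbf{Proof.} We use the standard device of averaging a functional equation. Take a small box for $v_i$ around $x$ and a smooth probability density $\omega$ with compact support in $Y$. For arbitrary continuous $h_j$ and $H=\sum_jh_j(v_j)$,
\begin{equation}
h_i(t)=\int H(\Gamma(t,y))\,\omega(y)\,dy-\sum_{j\neq i}\int h_j\big(v_j(\Gamma(t,y))\big)\,\omega(y)\,dy.\label{avg}
\end{equation}
For $j\neq i$, the gradient condition allows us, in a small enough box, to replace one coordinate of $y$ by $s=v_j(\Gamma(t,y))$. The $j$th integral becomes $\int\Lambda_j(t,s)h_j(s)\,ds$, where $\Lambda_j$ is smooth and has compact support in $s$, locally uniformly in $t$. It is therefore smooth in $t$. Taking $H=0$ proves the lemma.\qed

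\begin{description}
\item[Lemma 4.] Let $J_i\subseteq I_i$ be open intervals such that the set $\Omega=\{x\in O\mid u_i(x)\in J_i\text{ for all }i\}$ is nonempty. If some $J_i\neq I_i$, then there are $x\in O$ and $i\in N$ such that $u_i(x)$ is an endpoint of $J_i$ and $u_j(x)\in J_j$ for all $j\neq i$.
\end{description}
\textbf{Proof.} Let $\Xi$ be the set of $x\in O$ such that $u_i(x)$ is an endpoint of $J_i$ for at least two indices. It is a finite union of sets $\{u_i=s,\ u_j=t\}$. Each is closed in $O$ and, by (R2), nowhere dense in the hypersurface $\{u_i=s\}$. Removing such a set from a box for $u_i$ leaves a connected dense set. Hence removing it from any connected open subset of $O$ does too. It follows that $O\setminus\Xi$ is connected and dense in $O$.

If the conclusion fails, $\Omega$ is open and closed in $O\setminus\Xi$, so the two sets coincide. By density, each open interval $I_i$ then lies in the closure of $J_i$. Thus $J_i=I_i$ for all $i$, a contradiction.\qed

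\medskip
The next lemma turns approximate identities into exact ones. The use of compact averaging operators for this purpose is familiar from additive regression (Breiman and Friedman 1985).
\begin{description}
\item[Lemma 5.] If $Tf^m$ converges in $C(O)$, then along a subsequence there are $z^m\in\ker T$ such that $f^m-z^m$ converges in $\mathcal E$. In particular, $T$ has closed range.
\end{description}
\textbf{Proof.} Choose $x^0\in O$ where the individual gradients are pairwise nonparallel. After affine rescalings, $u_i(x^0)=0$ and $\eta_i=\nabla u_i(x^0)$ is a unit vector. Choose small boxes $\Gamma_i$ for $u_i$ with $\Gamma_i(0,0)=x^0$ and $\partial_t\Gamma_i(0,0)=\eta_i$. For $j\neq i$,
\[
u_j(\Gamma_i(t,0))=(\eta_i\cdot\eta_j)t+o(t),\qquad|\eta_i\cdot\eta_j|<1.
\]
We can therefore choose a small $r>0$, and then $\omega$ supported close to $0$, such that $|u_j(\Gamma_i(t,y))|<r$ whenever $j\neq i$, $|t|\leq r$, and $y$ is in the support of $\omega$. Let $\rho:\mathcal E\to C([-r,r])^n$ be restriction. Formula \eqref{avg} gives
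\begin{equation}
\rho f=M(Tf)-Q(\rho f).\label{fred}
\end{equation}
Here $M:C(O)\to C([-r,r])^n$ is linear and continuous. The operator $Q$ on $C([-r,r])^n$ has smooth kernels, so it is compact by the Arzel\`a--Ascoli theorem.

We claim that if $Tg^m$ and $\rho g^m$ converge, then $g^m$ converges in $\mathcal E$. Let $J_i$ be the largest open subinterval of $I_i$ containing $0$ on which $g_i^m$ converges locally uniformly. If some $J_i\neq I_i$, take $x$ and $i$ from Lemma 4. Then $g_i^m(u_i)=Tg^m-\sum_{j\neq i}g_j^m(u_j)$ converges uniformly near $x$. So $g_i^m$ converges uniformly near an endpoint of $J_i$, contrary to maximality. This proves the claim. Together with \eqref{fred}, it shows that $g^m$ has a convergent subsequence whenever $Tg^m$ converges and $\rho g^m$ is bounded.

By \eqref{fred}, $\rho(\ker T)\subseteq\ker(\mathrm{Id}+Q)$, which is finite-dimensional. Choose $z^m\in\ker T$ to minimize $b_m=\|\rho(f^m-z^m)\|$. It remains to show that $b_m$ is bounded. Otherwise $b_m\to\infty$ along a subsequence, and $g^m=(f^m-z^m)/b_m$ satisfies $Tg^m\to0$ and $\|\rho g^m\|=1$. A further subsequence converges to an element of $\ker T$. This is impossible, since every $\rho g^m$ has distance $1$ from $\rho(\ker T)$.\qed

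\medskip
Define
\[
\A=\{f\in\mathcal E\mid Tf(x)=Tf(y)\text{ whenever }x,y\in O\text{ and }x\sim_0y\},
\]
and let $\A_i=\{f_i\mid f\in\A\}$. The space $\A$ contains $\ker T$ and the space $\mathcal C$ of tuples of constant functions.
\begin{description}
\item[Lemma 6.] Assume Ex-post Substitution and Strong Pareto, and let $i\in N$.
\begin{enumerate}
\item[(i)] Every member of $S_0$ agrees on $O$ with $Tf$ for some $f\in\A$.
\item[(ii)] Every member of $S_i$ agrees on $O$ with $g(u_i)$ for some $g$ in the closure of $\A_i$.
\item[(iii)] There is no nondegenerate subinterval of $I_i$ on which all members of $\A_i$ are constant.
\end{enumerate}
\end{description}
\textbf{Proof.} By Lemma 2(i) and (R1), members of $S_j$, $j\in N$, are continuous functions of $u_j$ on $O$. Part (i) now follows from Lemmas 2 and 5.

For (ii), consider a member of $S_i$ that equals $g(u_i)$ on $O$. By Lemma 2(ii) and part (i), there are $f^m\in\A$ and $h^m\in\mathcal E$ with $h_i^m=g$ and $T(f^m-h^m)\to0$. By Lemma 5, along a subsequence $f^m-h^m-z^m\to z$, where $z^m,z\in\ker T$. The $i$th components of $f^m-z^m-z\in\A$ converge to $g$.

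Part (iii) follows from (ii), because $S_i$ separates the levels of $u_i$.\qed

\medskip
We shall use the following weak form of the absence of a local dictator.
\begin{description}
\item[(N)] In every box for every $u_i$, $i\in N$, at most countably many slices are contained in a social indifference set.
\item[Lemma 7.] Assume (N). Let $h\in\A$, and suppose that for some $x^0\in O$ each $h_i$ is constant near $u_i(x^0)$. Then $h\in\mathcal C$.
\end{description}
\textbf{Proof.} Let $J_i$ be the largest open subinterval of $I_i$ containing $u_i(x^0)$ on which $h_i$ is constant. If some $J_i\neq I_i$, take $x$ and $i$ from Lemma 4. In a small box for $u_i$ around $x$, we have $Th(\Gamma(t,y))=h_i(t)+c$ for a constant $c$.

Let $W$ be a continuous representation of the social ranking, so that $Th=\chi(W)$ for some function $\chi$. If $W$ is nonconstant on the slice at $t$, it takes a rational value there, and $h_i(t)+c$ is the value of $\chi$ at a rational number. By (N), $h_i$ thus takes only countably many values near $u_i(x)$. Being continuous, it is constant there. This contradicts the maximality of $J_i$.\qed

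\medskip
Let $O^*$ be the open set of transversal points, and let $f\in\A$. In a box for $u_0$ around a point of $O^*$, we can write $Tf=-f_0(u_0)$ with $f_0$ continuous. Thus \eqref{abel} holds there, and $f_0,\ldots,f_n$ are smooth near the relevant points by Lemma 3. In particular, $f_i$ is smooth on $u_i(O^*)$ for each $i\in N$.

\medskip
\noindent\textbf{Proof of Proposition 1.} The representation clearly implies both axioms. Conversely, assume the axioms.

\emph{Step 1: $O^*$ is dense in $O$.} Suppose not. By piecewise smoothness, there are $i\in N$ and a nonempty open set on which the social ranking has a smooth representation $u_0$, the gradient $\nabla u_0$ is parallel to $\nabla u_i$, and the individual gradients are pairwise nonparallel. Take a box for $u_i$ inside this set. Society is indifferent on every slice. So for each $f\in\A$, there is a continuous $g$ such that, on the box,
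\[
(f_i-g)(u_i)+\sum_{j\neq i}f_j(u_j)=0.
\]
Lemma 3 shows that these summands are smooth. Condition \eqref{free} with $\psi=0$ then shows that $f_j$, $j\neq i$, is constant on the image of the box under $u_j$. This contradicts Lemma 6(iii).

\emph{Step 2: (N) holds.} Suppose not. Then some box for some $u_i$ has levels $t_m\to t\in I$, with $t_m\neq t$, such that society is indifferent on each slice at $t_m$. By Step 1, $u_j(O^*)$ is open and dense in $I_j$. Using (R2), choose a ball in $Y$ on which none of the maps $y\mapsto u_j(\Gamma(t,y))$, $j\neq i$, has a critical point. These maps are open there, so a smaller ball $Y'$ is sent by each of them into the corresponding $u_j(O^*)$.

Let $f\in\A$ and put $R(s,y)=\sum_{j\neq i}f_j(u_j(\Gamma(s,y)))$. This function is smooth near $\{t\}\times Y'$, and $R(t_m,\cdot)$ is constant. Fix $y^0\in Y'$. The difference $R(s,y)-R(s,y^0)$ and all its derivatives in $y$ vanish at $(t_m,y^0)$ for large $m$. By repeated use of Rolle's theorem, all its derivatives vanish at $(t,y^0)$. Apply \eqref{free} with $\psi=0$, $g_i=-R(\cdot,y^0)$, and $g_j=f_j$ for $j\neq i$. This gives $f_j'(u_j(\Gamma(t,y^0)))=0$ for $j\neq i$. Hence $f_j$ is constant on the nondegenerate interval $u_j(\Gamma(\{t\}\times Y'))$. This interval does not depend on $f$, which again contradicts Lemma 6(iii).

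\emph{Step 3: $\A/\mathcal C$ is one-dimensional.} Society is not indifferent on any ball in $O^*$. By Lemmas 2(i) and 6(i), there are $f\in\A$ and $x\in O^*$ with $\nabla(Tf)(x)\neq0$. This gradient is parallel to $\nabla u_0(x)$ and hence to no individual gradient. So $f_j'(u_j(x))\neq0$ for at least two individuals, say $1$ and $2$.

Let $g\in\A$. Near $x$, we have $Tf=-f_0(u_0)$ with $f_0'\neq0$, and $Tg=-g_0(u_0)$. Thus $Tg=\psi(Tf)$ near $x$ for a smooth $\psi$. By \eqref{free},
\[
g_j'(u_j)=\psi'(Tf)\,f_j'(u_j)\quad\text{near }x,\text{ for every }j\in N.
\]
Taking $j=1,2$ shows that $\psi'(Tf)$ is locally a function of $u_1$ alone and also of $u_2$ alone. Their gradients are independent, so $\psi'(Tf)$ equals a constant $c$ near $x$. Each component of $g-cf$ is then constant near the corresponding level of $x$. Lemma 7 gives $g-cf\in\mathcal C$.

\emph{Step 4: the representation.} Each $S_j$ contains a nonconstant function. By Step 3, Lemma 6, and the density of $O$, the functions $Tf$ and $f_i(u_i)$ extend to continuous functions $F_0$ and $F_i$ on $X$, with
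\[
S_j=\operatorname{span}\{1,F_j\}\quad(j\in N_0),\qquad F_0=\sum_{i\in N}F_i.
\]
Let $W_j$ be a continuous representation of $j$'s ranking. By Lemma 2(i), $F_j=\varphi_j(W_j)$ for an injective function $\varphi_j$ on the interval $W_j(X)$. Compactness of $X$ makes $\varphi_j$ continuous, so it is strictly monotone. Choose the sign of $U_j=\pm F_j$ so that $U_j$ represents the ranking. Since $X$ is connected, each lottery $p$ has a sure outcome $x$ with $U_j(x)=E_pU_j$, and $p\sim_j\delta_x$ by sufficiency. Thus $E_pU_j$ represents $\succsim_j$, and $U_0=\sum_ia_iU_i$ for some real $a_i$.

Finally, $1,U_1,\ldots,U_n$ are linearly independent. Indeed, if $\sum_ic_if_i(u_i)$ is constant, \eqref{free} with $\psi=0$ gives $c_if_i'=0$ on $u_i(O^*)$. Since $f_i$ is strictly monotone, $c_i=0$. The convex set $\{(E_pU_i)_{i\in N}\mid p\in\Delta(X)\}$ therefore has nonempty interior in $\R^n$. We can raise any one coordinate while fixing the others, so Strong Pareto gives $a_i>0$ for every $i$.\qed

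\medskip
\noindent\textbf{Proof of Proposition 2.} We count Taylor coefficients, as in Thom's transversality theorem. We use three facts about semialgebraic sets (Bochnak et al.\ 1998, Chapter 2). The image of such a set under a semialgebraic map is semialgebraic and has no greater dimension. Its closure is semialgebraic and has the same dimension. It is a finite union of smooth manifolds of at most that dimension.

Let $\mathcal P$ be the space of polynomials on $\R^d$ of degree at most $k$ with no constant term. Its dimension is $D=\binom{k+d}{d}-1\geq k(k+3)/2$. For $u\in\mathcal U$ and $x\in X$, let $J_xu=(\hat u_1,\ldots,\hat u_n)\in\mathcal P^n$ list the Taylor polynomials of $u_i(x+\cdot)-u_i(x)$. We show that each of three events confines $J_xu$ to a fixed semialgebraic set of codimension greater than $d$.

First, some $u_i$ may have a degenerate critical point at $x$. A zero gradient and a singular Hessian define a set of codimension $d+1$.

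Second, $\nabla u_i(x)$ may be nonzero while another $u_j$ is constant on the level set of $u_i$ near $x$. Then $u_j-u_j(x)$ is locally a smooth multiple of $u_i-u_i(x)$. So $\hat u_j$ is the truncation of $a\hat u_i$ for a polynomial $a$ of degree at most $k-1$. The codimension is at least
\[
D-\binom{k-1+d}{d}=\binom{k+d-1}{d-1}-1\geq k>d.
\]

Third, functions $\psi,f_i,g_i$ may satisfy the premise of \eqref{free} at $x$ but violate it for some $j$. Center these functions at the relevant points and replace them by their Taylor polynomials of degree $k$ without constant terms. These have $(2n+1)k$ coefficients in total, and
\[
\hat\psi\Big(\sum_i\hat f_i(\hat u_i)\Big)-\sum_i\hat g_i(\hat u_i)
\]
has no terms of degree at most $k$. Its homogeneous part of degree $m$ equals $\hat\psi'(0)\hat f_j'(0)-\hat g_j'(0)$ times the degree-$m$ part of $\hat u_j$, plus terms involving $\hat u_j$ only in lower degrees. This factor is nonzero. By induction on $m$, $\hat u_j$ is a rational function of the $(2n+1)k$ coefficients and the other $\hat u_i$. The codimension is at least
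\[
D-(2n+1)k\geq\tfrac12k(k+1-4n)=\tfrac12k(d+2)>d.
\]

Let $B\subseteq\mathcal P^n$ be the closure of the union of these finitely many sets, so that $\dim B<nD-d$. Define
\[
\mathcal G=\{u\in\mathcal U\mid J_xu\notin B\text{ for all }x\in X\}.
\]
This set is $C^k$-open because $X$ is compact and $B$ is closed. For $u\in\mathcal G$, the critical points of the $u_i$ in $X$ are nondegenerate and hence finite in number. Remove them from the connected open set whose closure is $X$. Since $d\geq2$, the remaining set $O$ is connected and dense. With this $O$, the profile is regular and identity-free.

Now fix any $u\in\mathcal U$. Constant terms of $P$ are irrelevant. For each $(x,b)\in\R^d\times\mathcal P^n$, there is a unique $P\in\mathcal P^n$ with $J_x(u+P)=b$, and it depends smoothly on $(x,b)$. Every $P$ with $u+P\notin\mathcal G$ lies in the image of $\R^d\times B$ under this map. That image is null, since $\R^d\times B$ is a finite union of manifolds of dimension less than $nD$.\qed

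\medskip
\noindent\textbf{Proof of Proposition 3.} The absence of a local dictator implies (N). It also prevents $\nabla u_0$ from being parallel to an individual gradient throughout an open set, so $O^*$ is nonempty. Thus $e=2$ is always available, and $\pi(n,2)=n(n-1)/2$. By Lemmas 1 and 6, it suffices to show that $\dim(\A/\mathcal C)\leq\pi(n,e)$. We follow the classical counting argument.

Suppose that any $e$ of the linear forms $\ell_0,\ldots,\ell_n$ are independent. Then
\begin{equation}
\text{any }k(e-1)+1\text{ or fewer of }\ell_0^k,\ldots,\ell_n^k\text{ are linearly independent.}\label{powers}
\end{equation}
To isolate $\ell_j^k$ in a linear relation, divide the other forms into $k$ groups of at most $e-1$ members. For each group, choose a direction on which its members vanish and $\ell_j$ does not. Differentiating in these $k$ directions eliminates every term except the $j$th.

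Fix a transversal point $x$ as in the statement, and let $\ell_j$ be the differential of $u_j$ there. Each $f\in\A$ gives a smooth identity \eqref{abel} near $x$, with $f_0$ depending linearly on $f$. Let $\A^{(k)}$ consist of those $f$ for which $f_j^{(m)}(u_j(x))=0$ for all $j\in N_0$ and $1\leq m<k$. Then $\A^{(1)}=\A$. For $f\in\A^{(k)}$, the terms of degree $k$ in \eqref{abel} give
\[
\sum_{j\in N_0}f_j^{(k)}(u_j(x))\,\ell_j^k=0.
\]
By \eqref{powers}, $\dim(\A^{(k)}/\A^{(k+1)})\leq\max\{n-k(e-1),0\}$.

It remains to prove that $\A^{(n)}=\mathcal C$. At every point near $x$, the $n$th powers of the $n+1$ differentials are independent by \eqref{powers}. Differentiating \eqref{abel} $n$ times therefore expresses each $f_j^{(n)}(u_j)$ as a linear combination, with smooth coefficients, of the functions $f_l^{(m)}(u_l)$, where $l\in N_0$ and $1\leq m<n$. Along each short segment from $x$, these functions solve a homogeneous linear system of ordinary differential equations. For $f\in\A^{(n)}$ they vanish at $x$, and hence near $x$. Lemma 7 gives $f\in\mathcal C$.\qed

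\medskip
\noindent\textbf{Proof of Corollary 1.} The agent's preference has a finite rank $m$.

In the rank-dependent case, choose outcomes $x^0,\ldots,x^{m+1}$ with $U(x^l)=l/(m+1)$. Since $\dim S(\succsim)=m+1$, some nonzero $\nu\in Z(\succsim)$ is supported on these $m+2$ points. Put $b_l=\nu\{x^l,\ldots,x^{m+1}\}$, and choose $k\geq1$ with $b_k\neq0$. A lottery on these points with tail probabilities $1>s_1>\cdots>s_{m+1}>0$ has value $\sum_lg(s_l)/(m+1)$. Hence
\[
\sum_{l=1}^{m+1}\big[g(s_l+tb_l)-g(s_l)\big]=0
\]
for small $t$, locally uniformly in $(s_l)$. Varying $s_k$ alone shows that small increments of $g$ are locally independent of their starting point. By continuity, $g$ is affine near $s_k$. As $s_k\in(0,1)$ is arbitrary, $g$ is the identity.

In the disappointment model, fix $v\in(0,1)$ and put $G_v=U-v-\beta\max\{v-U,0\}$. This function takes both signs. Given a nonzero $\nu\in Z(\succsim)$, we can mix a small positive multiple of $|\nu|$ with a best and a worst outcome to obtain a lottery $p$ with $E_pG_v=0$. For small $t$, both $p$ and $p+t\nu$ have value $v$, so $\int G_v\,d\nu=0$. By Lemma 1, $G_v\in S(\succsim)$. If $\beta\neq0$, these functions have kinks at different levels of $U$ and are linearly independent. This contradicts finite rank.\qed

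\medskip
\noindent\textbf{Proof of Proposition 4.} (i) The profile is regular, and every point of $O$ is transversal. For $f\in\A$, identity \eqref{abel} holds on $O$ with smooth components. Since the rankings are linear, differentiating it $k$ times gives
\[
\sum_{j\in N_0}f_j^{(k)}(\ell_j\cdot x)\,\ell_j^k=0.
\]
For $k=K+1$, we have $k(d-1)\geq n$. By \eqref{powers}, every $f_j^{(K+1)}$ vanishes. Lemma 6 now shows that $S_j$ consists of polynomials in $\ell_j\cdot x$ of degree at most $K$.

(ii) Choose distinct real numbers $\theta_0,\ldots,\theta_n$, and put
\[
w_j(x)=\sum_{a=1}^d\theta_j^{a-1}x_a,\qquad c_j=\prod_{l\neq j}(\theta_j-\theta_l)^{-1}.
\]
Any $d$ of the forms $w_j$ are independent by the Vandermonde determinant. Lagrange interpolation gives $\sum_jc_jP(\theta_j)=0$ for every polynomial $P$ of degree at most $n-1$.

Let $\kappa_K(m_1,\ldots,m_K)$ be the polynomial expressing the $K$th cumulant in terms of moments. Define
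\[
\Phi_j(p)=E_pw_j+\varepsilon\,\kappa_K(E_pw_j,\ldots,E_pw_j^K),
\]
where $\varepsilon=0$ if $K=1$ and $\varepsilon>0$ otherwise. Joint cumulants are multilinear. So for fixed $p$, the number $\Phi_j(p)$ is the value at $\theta_j$ of a single polynomial of degree at most $K(d-1)\leq n-1$. Hence $\sum_jc_j\Phi_j=0$.

Let $\sigma_0=1$ and $\sigma_i=-\operatorname{sign}(c_i/c_0)$, and let agent $j$ maximize $V_j=\sigma_j\Phi_j$. Then $V_0=\sum_{i\in N}|c_i/c_0|V_i$, which gives Strong Pareto. Cumulants of order at least two vanish at sure outcomes, so $j$'s ranking is represented by $\sigma_jw_j$. Since $V_j$ depends only on the distribution of $w_j$, Ex-post Substitution holds.

The derivative of $\Phi_j$ along the segment from $p$ to $q$ is the integral, against $q-p$, of
\[
w_j+\varepsilon\sum_{a=1}^K(\partial_a\kappa_K)\,w_j^a.
\]
The coefficients $\partial_a\kappa_K$ are bounded uniformly over lotteries. For small $\varepsilon$, this expression is strictly increasing in $w_j$ on $w_j(X)$, which gives strict stochastic dominance.

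For $K=1$, the rank is clearly one. Let $K\geq2$, and suppose that some agent has rank less than $K$. Then $S_j$ is a proper subspace of the polynomials in $w_j$ of degree at most $K$. So $m_1+\varepsilon\kappa_K$ is constant in some direction $\xi\neq0$ on the set of attainable moment vectors, which has nonempty interior in $\R^K$. This gives the polynomial identity
\[
\xi_1+\varepsilon\sum_{a=1}^K\xi_a\,\partial_a\kappa_K=0.
\]
From the cumulant generating function, $\partial_a\kappa_K$ is $K!/a!$ times the coefficient of $s^{K-a}$ in $(1+\sum_bm_bs^b/b!)^{-1}$. It is nonzero and, when $m_b$ is given weight $b$, homogeneous of weight $K-a$. Comparing positive weights gives $\xi_1=\cdots=\xi_{K-1}=0$, and then $\xi_K=0$. This is a contradiction.\qed

\section{Independence of the Axioms}
Fix a regular and identity-free profile. By \eqref{free} with $\psi=0$, the functions $1,u_1,\ldots,u_n$ are linearly independent, and the social rankings in the first three examples are piecewise smooth. In each of these examples, the representation in Proposition 1 fails although all requirements other than the one named are satisfied.

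\medskip
\noindent\textbf{Strong Pareto.} Each individual maximizes $E_pu_i$, and society maximizes $E_pu_1$.

\medskip
\noindent\textbf{Ex-post Substitution for society.} Each individual maximizes $E_pu_i$, and society maximizes $-\sum_i\exp(-E_pu_i)$.

\medskip
\noindent\textbf{Ex-post Substitution for one individual.} Individuals 1 and 2 maximize $E_pu_1+\operatorname{Var}_p(u_2)$ and $E_pu_2-\operatorname{Var}_p(u_2)$, respectively. Every other individual maximizes $E_pu_i$, and society maximizes $\sum_iE_pu_i$. Only individual 1 violates the axiom.

\medskip
Finally, some disagreement about sure outcomes is necessary. If all individuals have the same ranking, take any continuous representations $V_i$ of preferences with this ranking that satisfy Ex-post Substitution. Then $V_0=\sum_iV_i$ satisfies both axioms, whatever the individual ranks are.

\end{appendices}

\section*{References}
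\begin{description}
\item Blackorby, C., Donaldson, D., and Mongin, P. (2004). Social aggregation without the expected utility hypothesis. Working paper, \'Ecole Polytechnique.
\item Bochnak, J., Coste, M., and Roy, M.-F. (1998). \emph{Real Algebraic Geometry}. Springer.
\item Breiman, L., and Friedman, J. H. (1985). Estimating optimal transformations for multiple regression and correlation. \emph{Journal of the American Statistical Association} 80, 580--598.
\item Cerreia-Vioglio, S., Dillenberger, D., and Ortoleva, P. (2015). Cautious expected utility and the certainty effect. \emph{Econometrica} 83, 693--728.
\item Cerreia-Vioglio, S., Maccheroni, F., and Marinacci, M. (2017). Stochastic dominance analysis without the independence axiom. \emph{Management Science} 63, 1097--1109.
\item Debreu, G. (1960). Topological methods in cardinal utility theory. In \emph{Mathematical Methods in the Social Sciences, 1959}. Stanford University Press.
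\item Diamond, P. A. (1967). Cardinal welfare, individualistic ethics, and interpersonal comparison of utility: Comment. \emph{Journal of Political Economy} 75, 765--766.
\item Dillenberger, D. (2010). Preferences for one-shot resolution of uncertainty and Allais-type behavior. \emph{Econometrica} 78, 1973--2004.
\item Epstein, L. G., and Segal, U. (1992). Quadratic social welfare functions. \emph{Journal of Political Economy} 100, 691--712.
\item Fleurbaey, M. (2009). Two variants of Harsanyi's aggregation theorem. \emph{Economics Letters} 105, 300--302.
\item Fleurbaey, M. (2010). Assessing risky social situations. \emph{Journal of Political Economy} 118, 649--680.
\item Gajdos, T., Tallon, J.-M., and Vergnaud, J.-C. (2008). Representation and aggregation of preferences under uncertainty. \emph{Journal of Economic Theory} 141, 68--99.
\item Gul, F. (1991). A theory of disappointment aversion. \emph{Econometrica} 59, 667--686.
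\item Gustafsson, J. E., Spears, D., and Zuber, S. (2023). Utilitarianism is implied by social and individual dominance. IZA Discussion Paper 16561.
\item Harsanyi, J. C. (1955). Cardinal welfare, individualistic ethics, and interpersonal comparisons of utility. \emph{Journal of Political Economy} 63, 309--321.
\item Machina, M. J. (1982). ``Expected utility'' analysis without the independence axiom. \emph{Econometrica} 50, 277--323.
\item McCarthy, D., Mikkola, K., and Thomas, T. (2020). Utilitarianism with and without expected utility. \emph{Journal of Mathematical Economics} 87, 77--113.
\item Miyagishima, K., and Nakamura, K. (2026). Cautious and fair social evaluation under risk. arXiv preprint, September 2026.
\item Mongin, P., and Pivato, M. (2015). Ranking multidimensional alternatives and uncertain prospects. \emph{Journal of Economic Theory} 157, 146--171.
\item Nguyen, V.-Q. (2026). Spectral aggregation of quantile preferences. arXiv:2606.30074.
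\item Pereira, J. V., and Pirio, L. (2015). \emph{An Invitation to Web Geometry}. Springer.
\item Quiggin, J. (1982). A theory of anticipated utility. \emph{Journal of Economic Behavior and Organization} 3, 323--343.
\item Zuber, S. (2016). Harsanyi's theorem without the sure-thing principle: On the consistent aggregation of Monotonic Bernoullian and Archimedean preferences. \emph{Journal of Mathematical Economics} 63, 78--83.
\end{description}

\end{document}
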